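\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Exact Spreading Exponents for Rock with Long-Range Permeability Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sandstone permeability has power-law correlations described by an exponent $H>1/2$. We prove that $H$ also fixes the spreading of a solute in two-dimensional Darcy flow, at any finite permeability contrast. The longitudinal variance of a single plume, averaged over rocks, is of exact order $t^{H+1/2}$. The displacement in the ensemble of rocks converges to fractional Brownian motion with exponent $H$ and explicit amplitudes. For the measured range $H\approx0.82$--$0.90$, the length of a plume grows with exponent $0.66$--$0.70$, more slowly than the uncertainty in its position.
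\end{abstract}

\maketitle

\section{INTRODUCTION}

The permeability of sandstone varies strongly from point to point, and these variations control the fate of a dissolved contaminant. Makse \emph{et al.}~\cite{makse} characterized them by one exponent. In a fluvial and an aeolian sample, permeability fluctuations summed over a length $\ell$ grow as $\ell^H$, with $H\approx0.82$--$0.90$. They inferred that a contaminant could spread much faster than short-range models predict, but did not determine the rate.

Earlier theories of this rate use first-order expansions or closure approximations. They predict an ensemble variance of order $t^{2H}$ \cite{koch,glimm,dagan}. Dagan \cite{dagan} and Bellin \emph{et al.}~\cite{bellin} stressed that this is not the size of the plume in one formation. The closest work to ours is that of Fiori \cite{fiori}, whose approximate analysis shows that local dispersion makes the individual plume anomalous as well. Bolster and Dentz \cite{bolster} studied the analogous problem for a random retardation factor.

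Rigorous results concern prescribed velocity fields. Fannjiang and Komorowski \cite{fk} obtained fractional Brownian limits for time-dependent Gaussian flows. For steady Gaussian flows with weak fluctuations and no diffusion, Komorowski and Ryzhik \cite{kr} established the anomalous time scale and derived the limit formally. Armstrong, Bou-Rabee and Kuusi \cite{abk} treated self-similar flows without a mean drift. A Darcy velocity, however, is a nonlinear and nonlocal function of the permeability, and its fluctuations in sandstone are large. Duerinckx, Fischer and Gloria \cite{dfg} found its large-scale statistics, but did not consider transport.

In this work we prove that $H$ determines both the size of a plume and the uncertainty in its position, with no assumption of weak disorder. The exponents are those suggested by first-order reasoning. To our knowledge, neither had been proved for Darcy flow. We report no new measurements.

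\section{THE MODEL}

Fix $1/2<H<1$. Let $\xi$ be Gaussian white noise in the plane and let $Y=q*\xi$. The kernel $q$ is smooth, positive and radial, $|x|^{2-H}q(x)$ has a positive limit at infinity, and
\[
|\nabla^nq(x)|\le C_n(1+|x|)^{H-2-n}\qquad(n\ge0).
\]
Any positive multiple of $(1+|x|^2)^{(H-2)/2}$ is an example. Angular brackets denote the average over rocks. Then $\langle Y(0)Y(x)\rangle\sim A|x|^{2H-2}$ for some $A>0$.

The permeability is $k=F(Y)$, where $F$ is smooth with bounded derivatives of all orders, $F'>0$, and $0<k_-\le F\le k_+<\infty$. The contrast $k_+/k_-$ and the variance of $Y$ are arbitrary. By the Hermite expansion, the covariance of $k$ is asymptotic to $\langle F'(Y)\rangle^2A|x|^{2H-2}$. Thus $H$ is the exponent measured in Ref.~\cite{makse}.

Let $G$ be the stationary, square-integrable gradient field with $\langle G\rangle=e_1$ and $\nabla\cdot(kG)=0$. The effective permeability is $\bar k=\langle kG_1\rangle$. The Darcy velocity with mean $Ue_1$, $U>0$, is $u=UkG/\bar k$. A solute particle obeys
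\begin{equation}
dX=u(X)\,dt+\sqrt{2D}\,dB,\qquad X(0)=0,
\end{equation}
where $D>0$ and $B$ is a standard planar Brownian motion. Write $\E$ for the average over $B$ in a fixed rock, and define
\[
\Sigma(t)=\big\langle\E\,[X_1(t)-\E X_1(t)]^2\big\rangle,\qquad
Z(t)=X(t)-Ute_1,\qquad
\beta=\frac{\langle F'(Y)|G|^2\rangle}{\bar k}>0 .
\]
The quantity $\Sigma$ is the mean squared length of a plume, measured about that plume's own center.

\medskip
\noindent\textbf{Theorem.} \emph{(i) There are constants $0<c<C<\infty$ such that}
\begin{equation}\label{main1}
c\,t^{H+1/2}\le\Sigma(t)\le C\,t^{H+1/2}\qquad(t\ge1).
\end{equation}
\emph{(ii) Under the joint law of the rock and $B$, the process $T^{-H}Z(T\,\cdot)$ converges in law, locally uniformly as $T\to\infty$, to $(\sigma_1B^H_1,\sigma_2B^H_2)$. Here $B_1^H,B_2^H$ are independent standard fractional Brownian motions of exponent $H$. Moreover $\langle\E Z_j(t)^2\rangle\sim\sigma_j^2t^{2H}$, with}
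\begin{equation}\label{main2}
\sigma_2^2=\frac{\beta^2AU^{2H}}{4H^2(H+1)},\qquad \sigma_1^2=\frac{3\sigma_2^2}{2H-1}.
\end{equation}

The mechanism behind (i) is shear combined with transverse diffusion, as in layered media \cite{mdm}. Heuristically, travel times over a distance $t$ on streamlines a distance $w$ apart differ with variance $tw^{2H-1}$, and diffusion supplies $w=\sqrt t$. The difficulty is that the streamlines are themselves determined by the rock. Section III deals with this dependence, and Section IV proves the theorem.

We rescale time so that $U=1$, and put $v=u-e_1$. The norm $\|\cdot\|_m$ is the $L^m$ norm over all randomness, with $2\le m<\infty$, and $\|\cdot\|=\|\cdot\|_2$. The constants in $\lesssim$ may depend on the model and on $m$. A stationary field is \emph{regular} if it is smooth and it and its derivatives have all moments. A quantity is \emph{negligible} if it decays faster than every power of the large parameter.

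We fix a radial Schwartz function $\rho$ with $0\le\hat\rho\le1$, $\hat\rho(p)=1$ for $|p|\le1$, and $\hat\rho(p)=0$ for $|p|\ge2$. For any $g$ we write $g_w(z)=w^{-2}g(z/w)$.

\section{CORRELATIONS}

\subsection{The velocity}

For a square-integrable vector field $f$ on the plane, let $\Pi f$ be the square-integrable gradient field with $\nabla\cdot(k\Pi f+f)=0$. Let $[f](x)$ be the root mean square of $f$ over the unit disc at $x$, and put $[f]_m(x)=\|[f](x)\|_m$. We quote two results.

\smallskip
\noindent\textbf{(A)} (Ref.~\cite{do}, as stated in Proposition 2.5 of Ref.~\cite{dfg}.) For $1<r<\infty$,
\[
\big\|[\Pi f]_m\big\|_{L^r(\mathbb R^2)}\lesssim\big\|[f]_{m+1}\big\|_{L^r(\mathbb R^2)} .
\]
\noindent\textbf{(B)} (Ref.~\cite{dfg}, Theorem 1 and Proposition 3.1.) Let $\Xi=u-G$. For a smooth, compactly supported vector field $g$, the variable $R^{-1-H}\int g(x/R)\cdot\Xi(x)\,dx$ converges as $R\to\infty$, in law and in variance, to a centered Gaussian of variance
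\[
\beta^2A\iint g_1(x)g_1(y)|x-y|^{2H-2}\,dx\,dy .
\]
The hypotheses of Ref.~\cite{dfg} follow from our assumptions on $q$ and $F$. Isotropy reduces its coupling matrix to the scalar $\beta$.

We also need to know how the flow responds to a dilation of the rock. For $1/4\le\lambda\le4$ let $Y_\lambda=\lambda q(\lambda\,\cdot)*\xi$. This field has the law of $Y(\lambda\,\cdot)$. We now let $k=F(Y_\lambda)$. For stationary $f$, let $\Pi f$ be the stationary, mean-zero gradient field with $\nabla\cdot(k\Pi f+f)=0$.

Let $\cA$ be the smallest family of fields that is closed under sums, products and $\Pi$, and contains the constants, all $F^{(j)}(Y_\lambda)$, and all derivatives of $Y_\lambda$ in $x$ and $\lambda$. It contains $G=e_1+\Pi(ke_1)$, and hence $u$ and $\Xi$.

\medskip
\noindent\textbf{Lemma 1.} \emph{Each $f\in\cA$ is a smooth function of $(x,\lambda)$ with values in every $L^m$, and its derivatives belong to $\cA$. For deterministic $g$, uniformly in $\lambda$,}
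\begin{equation}\label{conc}
\Big\|\int g\,(f-\langle f\rangle)\Big\|_m\lesssim\big\|[g]\big\|_{L^{2/(1+H)}} .
\end{equation}

\noindent\emph{Proof.} We first show that stationary fields satisfy
\begin{equation}\label{stat}
[\Pi f]_m\lesssim[f]_{m+1}.
\end{equation}
Subtract a constant from $f$ so that $k\Pi f+f$ has mean zero. Write $\Pi f=\nabla z$ and $k\nabla z+f=\nabla^\perp s$, with $z$ and $s$ of zero average on the disc $|x|<2R$. By the ergodic theorem, $\langle\int_{|x|<2R}(z^2+s^2)\rangle=o(R^4)$. Let $\eta$ be a cutoff for this disc, equal to $1$ on $|x|<R$, with $|\nabla\eta|\lesssim1/R$. Then
\[
\nabla(\eta z)=\Pi(\eta f)+\Pi(s\nabla^\perp\eta-kz\nabla\eta).
\]
The energy estimate bounds the mean squared $L^2$ norm of the last term by $o(R^2)$. We apply (A), with $r=m$, to $\Pi(\eta f)$. At some point of $|x|<R-1$, therefore, $[\Pi f]$ is at most the sum of a variable that is $O([f]_{m+1})$ in $L^m$ and one that is $o(1)$ in $L^2$. Stationarity and $R\to\infty$ give (\ref{stat}). Since $r=m$, the argument also allows $f$ to depend on a second, independent white noise $\xi'$.

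Replace $\xi$ by $\xi\cos\alpha+\xi'\sin\alpha$, and regard $\lambda$, $\alpha$ and translations as parameters. For two parameter values, labelled $0$ and $1$,
\[
\Pi_1f_1-\Pi_0f_0=\Pi_1\big(f_1-f_0+(k_1-k_0)\Pi_0f_0\big).
\]
With (\ref{stat}) and H\"older's inequality, this shows that $\Pi f$ is differentiable in every norm $[\cdot]_m$, with
\begin{equation}\label{chain}
\partial\,\Pi f=\Pi(\partial f+\partial k\;\Pi f).
\end{equation}
Iteration and Sobolev's inequality give smoothness, with all moments of local suprema. Induction on the construction of $\cA$ proves the first assertion.

At $\alpha=0$ we have $\partial_\alpha f(x)=\int K(x,y)\,\xi'(dy)$, for a kernel $K$ that depends only on $\xi$ and is built by the chain rule. In the step (\ref{chain}), the new kernel is obtained by applying the whole-plane operator $\Pi$ in the variable $x$. Indeed, the resulting stochastic integral is a stationary, centered gradient solving the required equation.

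By stationarity, $[K(\cdot,y)]_m(x)=\kappa_m(x-y)$. We claim that $\kappa_m$ lies in $L^2$ and in weak $L^{2/(2-H)}$ for every $m$. This holds for derivatives of $Y_\lambda$ by the decay of $q$. Products preserve it by H\"older's inequality, and $\Pi$ preserves it by (A) and Marcinkiewicz interpolation.

Let $I=\int gf$. Integrating over $0\le\alpha\le\pi/2$, as in the Maurey--Pisier argument \cite{pisier}, gives $\|I-\langle I\rangle\|_m\le\frac\pi2\|\partial_\alpha I\|_m$. Given $\xi$, the variable $\partial_\alpha I$ is Gaussian. Minkowski's inequality then yields
\[
\|\partial_\alpha I\|_m^2\lesssim\int\Big(\int[g](x)\,\kappa_m(x-y)\,dx\Big)^2dy .
\]
The weak Young inequality gives (\ref{conc}). $\square$

\medskip
Return to $\lambda=1$ and introduce the stream function
\[
u=(\partial_2\psi,-\partial_1\psi),\qquad\psi(x)=x_2+\phi(x),\qquad\phi(0)=0 .
\]
Averages of $\phi$ over two discs of radius of order $R\ge1$, a distance $O(R)$ apart, differ by $\int g\cdot\nabla\phi$. Here $|g|\lesssim1/R$, and $g$ is supported in a disc of radius $O(R)$. By (\ref{conc}) the difference is $O(R^H)$. Summing over dyadic $R$, and using regularity below scale $1$, we get
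\begin{equation}\label{phi}
\|\phi(x)\|_m\lesssim|x|^H .
\end{equation}
The same proof applies to any potential whose gradient is a centered element of $\cA$. For a fixed Schwartz function $g$ and $w\ge1$, it follows that
\begin{equation}\label{moll}
\|\phi-\rho_w*\phi\|_m\lesssim w^H,\qquad\|g_w*v\|_m\lesssim w^{H-1}.
\end{equation}

Let $P$ be the projection onto divergence-free fields. If $g$ is Schwartz and $\hat g$ vanishes near $0$, then $\int g\cdot v=\int Pg\cdot\Xi$, because $v$ is divergence free and $v-\Xi$ is a gradient. Since $2/(1+H)>1$, the bound (\ref{conc}) allows us to approximate any Schwartz function by such functions, or by compactly supported ones. Hence (B) implies that, tested against Schwartz functions,
\begin{equation}\label{vlim}
R^{1-H}v(R\,\cdot)\longrightarrow v_\infty=\beta P(Y_\infty e_1)
\end{equation}
in law and in covariance. Here $Y_\infty$ is Gaussian with covariance $A|x|^{2H-2}$, whose Fourier transform we write as $A'|p|^{-2H}$. The first bound in (\ref{moll}) removes the smoothing from $\phi$, so
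\begin{equation}\label{Gamma}
R^{-2H}\langle\phi(Ry)^2\rangle\to\Gamma(y)=\int2(1-\cos p\cdot y)\,\frac{\beta^2A'p_2^2}{|p|^{4+2H}}\,\frac{dp}{(2\pi)^2}.
\end{equation}

\subsection{Along the streamlines}

We use the classical von Mises coordinates $\Psi(x)=(x_1,\psi(x))$. The map $\Psi$ need not be invertible. For a real Schwartz function $g$ and a regular field $f$, define the stationary fields
\[
T_gf(x)=\int g\big(\Psi(x)-\Psi(y)\big)f(y)\,dy,\qquad\theta_g=T_g1-\int g .
\]
The field $T_g1$ is a smoothed area per unit length and unit flux, that is, a travel time per unit length.

By (\ref{phi}), the probability that $|\phi(y)|>|y|/2$ is negligible for large $|y|$. Thus the integrals converge, $\theta_g$ is regular, and
\[
\|\theta_g\|_m\lesssim|g|_*\equiv\sup_z(1+|z|)^3|g(z)| .
\]
Also, $\psi\to\pm\infty$ along vertical lines. Since $u_1=\partial_2\psi$, integration in $y_2$ gives $T_gu_1=\int g$. This and the chain rule give
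\begin{equation}\label{ident}
\begin{gathered}
\theta_g=-T_gv_1,\qquad\nabla\theta_g=\theta_{\partial_1g}\,e_1+\theta_{\partial_2g}\nabla\psi,\\
u\cdot\nabla\theta_g=u_1\theta_{\partial_1g},\qquad\partial_2\theta_g=u_1\theta_{\partial_2g}.
\end{gathered}
\end{equation}
For fixed $g$, expand $g_w(-y-\phi(y)e_2)$ to second order in $\phi$. Then (\ref{phi}) and (\ref{moll}) give
\begin{equation}\label{taylor}
\|\theta_{g_w}+g_w*v_1\|_m\lesssim w^{2H-2},\qquad\|\theta_{g_w}\|_m\lesssim w^{H-1}.
\end{equation}

This expansion is useless for a stream tube of length $t$ and width $\sqrt t$, because the tube wanders a distance $t^H\gg\sqrt t$. The next lemma, which is the key step, shows that wandering leaves the spectrum of travel times unchanged to leading order.

\medskip
\noindent\textbf{Lemma 2.} \emph{If $\hat g$ is supported in $|p|\le4$, then $\langle\theta_g\rangle=(2\pi)^{-2}\int\hat gS\,dp$, for a function $S$ satisfying}
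\[
|S(p)|\lesssim|p|^{-2H},\qquad S(p)=\Big(\beta^2A'\frac{p_2^4}{|p|^4}+o(1)\Big)|p|^{-2H}\quad(p\to0).
\]

\noindent\emph{Proof.} Put $\chi(p_2,y)=\langle e^{-ip_2\phi(y)}\rangle-1$. Write $y=\lambda R(\cos\vartheta,\sin\vartheta)$ with $R\ge1$. Let $\phi^{(j)}_\lambda$ be the stream function fluctuation in the rock $F(Y_\lambda)$ with mean flow $e_j$. Darcy's equation is invariant under rotations and dilations, so $\phi(y)$ has the law of
\[
\lambda\big[\cos\vartheta\;\phi^{(1)}_\lambda(Re_1)-\sin\vartheta\;\phi^{(2)}_\lambda(Re_1)\big].
\]
By Lemma 1 and the remark after (\ref{phi}), this variable and all its derivatives in $(\lambda,\vartheta)$ are centered and $O(R^H)$ in every $L^m$. Put $\mu=|p_2|R^H$. Differentiating under the average gives, for $|y|$ comparable to $R$,
\begin{equation}\label{chi}
|\chi|\lesssim\mu^2,\qquad|\nabla_y^j\chi|\lesssim R^{-j}(\mu^2+\mu^n)\qquad(0\le j\le n,\ n\ge2).
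\end{equation}
There is no term linear in $\mu$, because the derivatives are centered.

Take a smooth dyadic partition of unity $(\eta_R)$, $R=1,2,4,\dots$, whose first member covers the unit disc. Set
\[
S=\sum_RS_R,\qquad S_R(p)=\int\eta_R(y)\,e^{-ip\cdot y}\chi(p_2,y)\,dy .
\]
The first bound in (\ref{chi}) gives $|S_R|\lesssim|p|^{-2H}(|p|R)^{2+2H}$. For $R\ge2$, integrating by parts $n$ times gives also
\[
|S_R|\lesssim|p|^{-2H}(|p|R)^{2+2H-n}+R^{2-n(1-H)} .
\]
Choose $n\ge5$ with $n(1-H)>2$. Then $\sum_R|S_R|\lesssim|p|^{-2H}$, which is locally integrable. Fourier inversion in $\theta_g(0)=\int[g(-\Psi(y))-g(-y)]\,dy$ now gives the formula for $\langle\theta_g\rangle$.

Fix $M>1$. The terms with $|p|R\notin[1/M,M]$ sum to $O(M^{-1}|p|^{-2H}+1)$. In the other terms $\mu\to0$ as $p\to0$, and $\chi=-\frac12p_2^2\langle\phi(y)^2\rangle+O(\mu^3)$. By (\ref{Gamma}) and bounded convergence, we may replace $\chi$ there by $-\frac12p_2^2\Gamma$, with error $o(|p|^{-2H})$.

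The function $\Gamma$ is homogeneous of degree $2H$ and smooth away from $0$. Its dyadic pieces therefore obey the same tail bound. Letting $M\to\infty$ shows that $S=-\frac12p_2^2\hat\Gamma+o(|p|^{-2H})$. By (\ref{Gamma}), $\hat\Gamma=-2\beta^2A'p_2^2|p|^{-4-2H}$ for $p\ne0$. $\square$

\medskip
Positivity turns this statement about means into a bound on fluctuations. Define
\[
\cN(g)^2=\int|\hat g(p)|^2|p|^{-2H}dp .
\]

\noindent\textbf{Lemma 3.} \emph{If $w\ge1$ and $\hat g$ is supported in $|p|\le4/w$, then for every $n$,}
\[
\|(1+|u|)\theta_g\|\lesssim_n\cN(g)+w^{-n}|g|_* .
\]

\noindent\emph{Proof.} Let $Q=1+|u|^2$ and $f=Q\theta_g$. Put $\omega=\rho_{w/4}$ and $\gamma=g*g(-\,\cdot)$, so that $\hat\omega=1$ on the support of $\hat g$ and $\hat\gamma=|\hat g|^2$. Then
\begin{equation}\label{cs}
\langle Q\theta_g^2\rangle^2=\langle fT_gv_1\rangle^2\le\langle fT_\omega f\rangle\,\langle v_1T_\gamma v_1\rangle .
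\end{equation}
To see this, restrict $f$ and $v_1$ to a large disc. Write the three double integrals in terms of $\int fe^{-ip\cdot\Psi}$ and $\int v_1e^{-ip\cdot\Psi}$, and apply the Cauchy--Schwarz inequality. Divide by the area and let the radius tend to infinity.

Since $\gamma$ is even, stationarity makes $T_\gamma$ symmetric. Hence $\langle u_1T_\gamma1\rangle=\langle T_\gamma u_1\rangle=\int\gamma$, that is, $\langle u_1\theta_\gamma\rangle=0$. By Lemma 2,
\[
\langle v_1T_\gamma v_1\rangle=-\langle v_1\theta_\gamma\rangle=\langle\theta_\gamma\rangle\lesssim\cN(g)^2 .
\]

Next, $2|\theta_g(x)\theta_g(y)|\le\theta_g(x)^2+\theta_g(y)^2$ and symmetry give $\langle fT_\omega f\rangle\le\langle Q\theta_g^2\,T_{|\omega|}Q\rangle$. In $T_{|\omega|}Q(0)$, the points with $|\phi(y)|>(w+|y|)/2$ contribute a term that is negligible in every $L^m$. The other points contribute at most
\[
C\int w^{-2}(1+|y|/w)^{-3}Q(y)\,dy .
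\]
By (\ref{conc}), this is a constant plus $O(w^{H-1})$ in every $L^m$. So the excess of $T_{|\omega|}Q$ over a sufficiently large constant is negligible in every $L^m$. Consequently
\[
\langle fT_\omega f\rangle\lesssim\langle Q\theta_g^2\rangle+w^{-2n}|g|_*^2 .
\]
Substitution in (\ref{cs}) proves the lemma. $\square$

\medskip
In every application below, $|g|_*$ is bounded by a power of $w$. The last term in Lemma 3 is then negligible, and we omit it.

\section{SPREADING}

\subsection{Averaging by diffusion}

Since $u$ is regular, it grows sublinearly and $X$ does not explode. Since $u$ is also divergence free, the rock seen from the particle is stationary in time. Its time reversal is the same process with drift $-u$. The next lemma is the forward--backward martingale estimate of Lyons and Zheng \cite{lz}.

\medskip
\noindent\textbf{Lemma 4.} \emph{Let $J$ and $\nabla f$ be regular vector fields, and put $\cR_f(s)=f(X(s))-f(0)-\int_0^su\cdot\nabla f(X)$. Then}
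\[
\Big\|\sup_{s\le t}\Big|\int_0^s\nabla\cdot J(X)\Big|\Big\|_m\lesssim\sqrt t\,\|J\|_m,\qquad
\Big\|\sup_{s\le t}|\cR_f(s)|\Big\|_m\lesssim\sqrt t\,\|\nabla f\|_m .
\]

\noindent\emph{Proof.} Let $M(s)=\int_0^sJ(X)\cdot(dX-u\,ds)$, and let $\tilde M$ be the corresponding martingale of the path reversed at time $t$. In the sum of their Riemann approximations the drifts cancel and the covariation remains:
\[
M(s)+\tilde M(t)-\tilde M(t-s)=-2D\int_0^s\nabla\cdot J(X).
\]
The Burkholder--Davis--Gundy inequality gives the first bound. It\^o's formula and $J=\nabla f$ give the second. $\square$

\medskip
The proof uses only stationarity, so the fields may also depend on auxiliary stationary randomness independent of $B$.

Each component of $v-\rho_w*v$ is a derivative of $\pm(\phi-\rho_w*\phi)$. Apply Lemma 4 and (\ref{moll}) with $w=\sqrt t$. Apply Lemma 4 also to $f=\psi$, for which $u\cdot\nabla\psi=0$. For $t\ge1$ this yields
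\begin{equation}\label{apriori}
\Big\|\sup_{s\le t}|Z(s)|\Big\|_m\lesssim t^{(1+H)/2},\qquad\Big\|\sup_{s\le t}|\psi(X(s))|\Big\|_m\lesssim\sqrt t .
\end{equation}

From now on, $t$ is large and $w$ is the power of $2$ with $w\le\sqrt t<2w$. Define
\[
W(z)=\int\rho_w(z-\Psi(y))\,dy,\qquad\text{so that}\qquad W\circ\Psi=1+\theta_{\rho_w}.
\]

\noindent\textbf{Lemma 5.} \emph{For $s\le2t$, the integral $I(s)=\int_0^s(u_1\,W\circ\Psi-1)(X)$ satisfies $\|I(s)\|\lesssim t^{H/2+1/4}$.}

\smallskip
\noindent\emph{Proof.} We start at scale $1$. Put $K_y(x)=u_1(x+y)\,\rho(\Psi(x+y)-\Psi(x))$. Then $\int K_y(x)\,dy=1$ and $\int K_y(x-y)\,dy=u_1(1+\theta_\rho)(x)$. Hence
\[
u_1(1+\theta_\rho)-1=\nabla\cdot J,\qquad J(x)=-\int\!\!\int_0^1y\,K_y(x-\alpha y)\,d\alpha\,dy .
\]
The field $J$ is regular, so this part contributes $O(\sqrt t)$ by Lemma 4.

It remains to treat $u_1\theta_g$ for $g=\rho_\ell-\rho_{2\ell}$, with $\ell=1,2,\dots,w/2$. Write $g=\partial_1a-\partial_2^2a$, where $\hat a=\hat g/(ip_1+p_2^2)$. On the support of $\hat g$ we have $1/(2\ell)\le|p|\le2/\ell$ and $|ip_1+p_2^2|\gtrsim|p_1|+\ell^{-2}$. Therefore
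\[
\cN(a)^2\lesssim\ell^{2H+1},\qquad\cN(\partial_ja)^2\lesssim\ell^{2H-1}.
\]
By (\ref{ident}), $u_1\theta_g=u\cdot\nabla\theta_a-\partial_2\theta_{\partial_2a}$. Lemmas 3 and 4 give
\[
\Big\|\int_0^su_1\theta_g(X)\Big\|\lesssim\ell^{H+1/2}+\sqrt t\,\ell^{H-1/2}.
\]
Since $H>1/2$, the sum over $\ell$ is dominated by its last term. $\square$

\subsection{Upper bound for a single plume}

Let $\mathbf E_x$ be the average for a particle started at $x$, and let $h_s(x)=\E_xX_1(s)-x_1$. This field is stationary and solves
\begin{equation}\label{heq}
\partial_sh=D\Delta h+u\cdot\nabla h+u_1,\qquad h_0=0 .
\end{equation}
The quadratic variation of the martingale $X_1(s)+h_{t-s}(X(s))$, together with stationarity, gives
\begin{equation}\label{energy}
\Sigma(t)=2Dt+2D\int_0^t\|\nabla h_s\|^2ds .
\end{equation}
In particular $\Sigma$ is increasing, and it suffices to prove (\ref{main1}) for large $t$.

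Call a rock \emph{good} if $1/2\le W\le2$ on $[-4t,4t]^2$. Consider the rectangle $[-4t,4t]\times[-8t,8t]$. Apply Sobolev's inequality on its unit squares, using (\ref{phi}) and (\ref{taylor}). The suprema of $|\phi|$ and $|\theta_{\rho_w}|$ on the rectangle then have $L^m$ norms $O(t^{H+2/m})$ and $O(t^{2/m}w^{H-1})$. When $|\phi|<4t$ there, the image of the rectangle under $\Psi$ covers the square. So the rock is good except with negligible probability.

In a good rock, define $\zeta(s)$ for $t\le s\le2t$ by
\[
\int_0^{\zeta(s)}W(z_1,0)\,dz_1=s .
\]
Then $0\le\zeta(s)\le4t$ and $\zeta'\ge1/2$. In other rocks put $\zeta(s)=s$. In either case $\zeta(s)$ is determined by the rock, so
\begin{equation}\label{predict}
\Sigma(s)\le\|X_1(s)-\zeta(s)\|^2 .
\end{equation}
Let $\mathcal G$ be the event that the rock is good and $\Psi(X(s))\in[-3t,3t]^2$ for all $s\le2t$. By (\ref{apriori}), its complement makes a negligible contribution to (\ref{predict}).

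For a real number $\zeta$, define the travel time
\[
\tau_\zeta(x)=\int_\zeta^{x_1}W(z_1,\psi(x))\,dz_1 .
\]
It satisfies $u\cdot\nabla\tau_\zeta=u_1\,W\circ\Psi$. On $\mathcal G$ we have $\tau_{\zeta(s)}(0)=-s$, and hence
\[
\tfrac12|X_1(s)-\zeta(s)|\le|\tau_{\zeta(s)}(X(s))|=\big|I(s)+\cR_{\tau_{\zeta(s)}}(s)\big| .
\]
Square this, integrate over $s$, and change variables from $s$ to $\zeta$ in the last term:
\begin{equation}\label{avg}
\int_t^{2t}|X_1(s)-\zeta(s)|^2ds\lesssim\int_t^{2t}I(s)^2ds+\int_0^{4t}\sup_{s\le2t}\cR_{\tau_\zeta}(s)^2\,d\zeta .
\end{equation}

To apply Lemma 4 we make $\tau_\zeta$ stationary. Take $\zeta$ uniform on $[0,20t]$ and independent of everything else. Put $\zeta_n=\zeta+20nt$ and
\[
f(x)=\sum_{n\in\mathbb Z}\eta\Big(\frac{x_1-\zeta_n}{t}\Big)\tau_{\zeta_n}(x),
\]
where $\eta$ is smooth, equals $1$ on $[-8,8]$, and is supported in $(-10,10)$. The field $f$ is regular. On $\mathcal G\cap\{\zeta\le4t\}$ it equals $\tau_\zeta$ near the path.

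For fixed $L=x_1-\zeta$ with $|L|\le10t$, we have $\tau_\zeta=L+\theta_g$, where $g(z)=\int_0^L\rho_w(z-se_1)\,ds$. Thus $\|\tau_\zeta\|\lesssim t$ and $\nabla\tau_\zeta=(W\circ\Psi)e_1+\theta_{\partial_2g}\nabla\psi$. Moreover,
\[
\cN(\partial_2g)^2\le\int_{|p|\le2/w}|p|^{2-2H}\,\frac{|e^{ip_1L}-1|^2}{p_1^2}\,dp\lesssim|L|\,w^{2H-3}\lesssim t^{H-1/2}.
\]
Lemma 3 gives $\|\nabla f\|^2\lesssim t^{H-1/2}$, and Lemma 4 gives $\|\sup_{s\le2t}|\cR_f|\|^2\lesssim t^{H+1/2}$.

With Lemma 5, the average of (\ref{avg}) on $\mathcal G$ is therefore $O(t^{H+3/2})$. By (\ref{predict}) and monotonicity,
\[
\Sigma(t)\le\frac1t\int_t^{2t}\Sigma(s)\,ds\lesssim t^{H+1/2}.
\]

\subsection{Lower bound for a single plume}

Write $\Sigma=\Sigma(t)$. Let $\nu$ be smooth and nondecreasing, with $\nu=0$ on $(-\infty,0]$, $\nu=1$ on $[t/2,\infty)$, $\nu'\lesssim1/t$ and $|\nu''|\lesssim1/t^2$. Set
\[
n_0=\int_0^t\nu(h_s)\,ds,\qquad n_1=\int_0^t\nu'(h_s)\,ds .
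\]
Applying the chain rule to (\ref{heq}) and integrating in time gives
\begin{equation}\label{clock}
\nu(h_t)=D\Delta n_0+u\cdot\nabla n_0+u_1n_1-D\int_0^t\nu''(h_s)|\nabla h_s|^2ds .
\end{equation}
By (\ref{apriori}), the left side equals $1$ except with negligible probability. By (\ref{energy}),
\[
|n_0|\le t,\quad|n_1|\lesssim1,\quad\|\nabla n_0\|\lesssim t^{-1/2}\sqrt\Sigma,\quad\|\nabla n_1\|\lesssim t^{-3/2}\sqrt\Sigma .
\]

We test (\ref{clock}) against the travel-time fluctuation of a tube of length $t$ and width $\sqrt t$. Let $\hat g(p)=\Phi(tp_1,\sqrt t\,p_2)$, where $\Phi\ge0$ is smooth, even, nonzero, and supported in $\{|p_1|\le1,\ 1\le|p_2|\le2\}$. Write $g=\partial_2b$ with $b$ Schwartz, and put $\theta=\theta_g$ and $\delta^2=t^{H-3/2}$. Lemma 2 gives
\[
\langle\theta\rangle\ge c\,\delta^2 .
\]
By (\ref{ident}), $u_1\theta=\partial_2\theta_b$ and $u\cdot\nabla\theta=\partial_2\theta_{\partial_1b}$. Lemma 3 gives
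\[
\|(1+|u|)\theta\|\lesssim\delta,\quad\|u\cdot\nabla\theta\|\lesssim\frac\delta t,\quad\|\nabla\theta\|+\|\theta_{\partial_1b}\|\lesssim\frac{\delta}{\sqrt t},\quad\|\theta_b\|\lesssim\sqrt t\,\delta .
\]

Let $\theta^M$ be $\theta$ truncated to $[-M,M]$, so that $|\theta-\theta^M|\le\theta^2/M$. Multiply (\ref{clock}) by $\theta^M$ and average. Up to a negligible error, the left side is at least $c\delta^2-C\delta^2/M$. On the right we integrate by parts, using stationarity:
\begin{align*}
|\langle\theta^M\Delta n_0\rangle|&\le\|\nabla\theta\|\,\|\nabla n_0\|\lesssim\delta\sqrt\Sigma/t,\\
|\langle\theta^Mu\cdot\nabla n_0\rangle|&\le|\langle\theta_{\partial_1b}\,\partial_2n_0\rangle|+t\,\big\langle|u\cdot\nabla\theta|\,\mathbf 1_{|\theta|>M}\big\rangle\lesssim\delta\sqrt\Sigma/t+\delta^2/M,\\
|\langle\theta^Mu_1n_1\rangle|&\le|\langle\theta_b\,\partial_2n_1\rangle|+C\langle|u_1|\theta^2\rangle/M\lesssim\delta\sqrt\Sigma/t+\delta^2/M .
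\end{align*}
The last term of (\ref{clock}) contributes $O(M\Sigma/t^2)$. Fixing a large $M$, we obtain
\[
\delta^2\lesssim\frac{\delta\sqrt\Sigma}{t}+\frac{\Sigma}{t^2}.
\]
Hence $\Sigma\gtrsim t^2\delta^2=t^{H+1/2}$, which completes the proof of (i).

\subsection{The ensemble}

Fix $0<\varepsilon<1$, and put $R=\varepsilon t$ and $\bar v=\rho_R*v$. We claim that
\begin{equation}\label{straight}
\limsup_{t\to\infty}t^{-H}\Big\|Z(t)-\int_0^t\bar v(se_1)\,ds\Big\|\lesssim\varepsilon^{H-1/2}.
\end{equation}
All errors below are measured in $L^2$.

Since $H/2+1/4<H$, Lemma 5 gives $Z_1(t)=-\int_0^tu_1\theta_{\rho_w}(X)+o(t^H)$. Write $\rho_w-\rho_R=a/t+\partial_1a$. The transform $\hat a$ is supported in $1/R\le|p|\le2/w$, and $|\hat a|^2\le(t^{-2}+p_1^2)^{-1}$. Thus
\[
\cN(a)^2\lesssim tR^{2H-1},\qquad\cN(\partial_ja)^2\lesssim t\,w^{2H-3}.
\]
Now $u_1(\theta_{\rho_w}-\theta_{\rho_R})=u_1\theta_a/t+u\cdot\nabla\theta_a$. By Lemmas 3 and 4, its integral along the path is $O(\varepsilon^{H-1/2}t^H)+o(t^H)$. By (\ref{taylor}), replacing $\theta_{\rho_R}$ by $-\bar v_1$ costs $O(tR^{2H-2})=o(t^H)$. Therefore
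\[
Z_1(t)=\int_0^tu_1\bar v_1(X)\,ds+O(\varepsilon^{H-1/2}t^H)+o(t^H).
\]

By (\ref{moll}) and Sobolev's inequality, the supremum of $|\bar v|+t|\nabla\bar v|$ over $|x|\le3t$ is $O_\varepsilon(t^{H-1})$ in every $L^m$. By (\ref{apriori}), replacing $\bar v_1(X(s))$ by $\bar v_1(se_1)$ costs $O_\varepsilon(t^{(3H-1)/2})=o(t^H)$. Replacing the factor $u_1$ by $1$ has the same cost. This follows on integrating by parts against $\int_0^sv_1(X)=Z_1(s)-\sqrt{2D}B_1(s)$. The first component of (\ref{straight}) is proved.

For the second component, (\ref{apriori}) gives $X_2(t)=-\phi(X(t))+O(\sqrt t)$. Put $\bar\phi=\rho_R*\phi$. The field $\phi-\bar\phi$ is stationary and of size $O(R^H)$, so
\[
X_2(t)=\bar\phi(0)-\bar\phi(X(t))+O(\varepsilon^Ht^H+\sqrt t).
\]
Replacing $X(t)$ by $te_1$ again costs $o(t^H)$. Since $\bar v_2=-\partial_1\bar\phi$, this proves (\ref{straight}).

Apply (\ref{vlim}) to the integral in (\ref{straight}), and then let $\varepsilon\to0$. The finite-dimensional laws and covariances of $T^{-H}Z(Tt)$ converge to those of the Gaussian process $\int_0^tv_\infty(se_1)\,ds$. This process is self-similar with exponent $H$ and has stationary increments.

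The Fourier multipliers taking $\beta Y_\infty$ to the components of $v_\infty$ are $m_1=p_2^2/|p|^2$ and $m_2=-p_1p_2/|p|^2$. Their product is odd in $p_2$, so the two components are independent. At $t=1$ their variances are
\[
\sigma_j^2=\beta^2A'\int m_j^2\,\frac{|e^{ip_1}-1|^2}{p_1^2}\,|p|^{-2H}\frac{dp}{(2\pi)^2}.
\]
With $m_j$ replaced by $1$, this equals
\[
\beta^2A\int_0^1\!\!\int_0^1|s-s'|^{2H-2}ds\,ds'=\frac{\beta^2A}{H(2H-1)} .
\]
In polar coordinates, the radial integral leaves the angular weight $|\cos\vartheta|^{2H-2}$. Under this weight, $\cos^2\vartheta$ has the beta distribution with parameters $H-\frac12$ and $\frac12$. The means of $m_1^2=\sin^4\vartheta$ and $m_2^2=\sin^2\vartheta\cos^2\vartheta$ are then
\[
\frac{3}{4H(H+1)}\qquad\text{and}\qquad\frac{2H-1}{4H(H+1)} .
\]
Restoring $U$ gives (\ref{main2}).

Finally, $Z$ has stationary increments and $\|Z(t)\|^2\lesssim t^{2H}$ for $t\ge1$, with $2H>1$. Kolmogorov's criterion gives tightness for the rescaled linear interpolation of $Z$ between integer times. Oscillations over unit time intervals have all moments, so they vanish in the limit. This completes the proof of (ii). $\square$

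\section{DISCUSSIONS}

The exponent $H$, introduced to describe permeability maps, also characterizes transport through the rock. It gives two different growth laws. A single plume has root mean square length of order $t^{H/2+1/4}$. Its center has variance $\langle\E Z_1^2\rangle-\Sigma\sim\sigma_1^2t^{2H}$. At late times, the ensemble spread therefore consists almost entirely of uncertainty about where the plume is.

For the range $H\approx0.82$--$0.90$ of Ref.~\cite{makse}, the plume length grows with exponent $0.66$--$0.70$, compared with $1/2$ for Fickian spreading. This confirms, within the model, the faster spreading anticipated there. Identifying the plume length with $t^H$ would overestimate it by a factor that grows without bound.

Strong disorder changes neither exponent. In the ensemble amplitudes it enters only through $\beta$. The ratio $\sigma_1^2/\sigma_2^2=3/(2H-1)$ is thus independent of the contrast, of the function $F$, and of $D$. It lies between $3.75$ and $4.7$ for the measured range of $H$.

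The theorem assumes a planar, isotropic rock with bounded contrast and constant local diffusion. It also assumes that the power law extends to the scale of the plume, well beyond the slabs that were measured. It does not cover the laminated zone of the aeolian sample. We have determined the order of $\Sigma(t)$, but not its prefactor. Three-dimensional flow, which in general has no global stream function, would need a different argument.

\end{document}
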